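\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\trop}{\mathrm{trop}}
\renewcommand{\epsilon}{\varepsilon}

\title{Manhattan preferences need half the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the least dimension in which $m$ points can be placed so that each of their $m!$ orderings is the order by distance from some further point.
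  In Euclidean space this dimension is $m-1$, and the same upper bound was known for the Manhattan norm.
  We show that the true value for the Manhattan norm is $(\tfrac12+o(1))m$, while the maximum norm and the tropical norm require $(1-o(1))m$.
  We also prove that any $n$ rankings of $m$ alternatives can be realized in every normed space of dimension at least $\min(n,m-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Spatial models explain preferences by distances.
Voters and alternatives are points in a common space, and each voter ranks the alternatives from the nearest to the farthest.
The idea has a long history in psychology and in the theory of voting; see \cite{BennettHays:1960}, \cite{GoodTideman:1977} and the survey \cite{ElkindLacknerPeters}.
Such a model restricts the possible preferences only if its dimension is small, and so one asks from which dimension on it restricts nothing.
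For the Euclidean norm the answer is due to Bogomolnaia and Laslier \cite{BogomolnaiaLaslier:2007}: all profiles of $n$ rankings of $m$ alternatives, with ties allowed, can be realized in $\R^d$ if and only if
\begin{equation}\label{eq:BL}
  d \ \geq \ \min(n,m-1) \enspace .
\end{equation}
The bound $m-1$ remains necessary for rankings without ties, provided that there are enough voters.

In many applications the disagreements on separate issues are simply added up.
This leads to the \emph{Manhattan norm} $\norm{x}_1=|x_1|+\dots+|x_d|$.
Chen, N\"ollenburg, Simola, Villedieu and Wallinger \cite{CNSVW} showed that \eqref{eq:BL} is sufficient for this norm, too.
They point out that no Manhattan counterpart of the Euclidean characterization was known, and they supply one for $d=2$.
Let $\delta_1(m)$ be the least $d$ such that all $m!$ rankings of $m$ alternatives can be realized simultaneously in $(\R^d,\norm{\cdot}_1)$.
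Their results give $\delta_1(m)\leq m-1$, with equality for $m=4$.

Our main result determines $\delta_1(m)$ asymptotically, and the answer differs from the Euclidean one by a factor of two:
\begin{equation}\label{eq:main}
  \frac m2-\frac{m}{\ln m} \ \leq \ \delta_1(m) \ \leq \ \frac m2+O\Bigl(\frac{m\ln\ln m}{\ln m}\Bigr) \enspace ;
\end{equation}
see Corollary~\ref{cor:lower} and Theorem~\ref{thm:manhattan}.
The upper bound also holds for rankings with ties.
The first deviation from the Euclidean value occurs at $\delta_1(5)=3$; see Example~\ref{exm:five}.
The saving is not shared by all polyhedral norms, as the maximum norm and the tropical norm need dimension $m-O(m/\ln m)$.
Nor does it affect the other half of \eqref{eq:BL}: no polyhedral norm on $\R^d$ accommodates all profiles of $d+1$ voters; see Theorem~\ref{thm:necessary}.

The reason behind \eqref{eq:main} is that a Manhattan configuration may have very many \emph{circumcenters}, that is, points equidistant from all of its members.
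We arrange the alternatives in close pairs, with one circumcenter for each permutation of the coordinates.
A small displacement of the voter from a circumcenter controls the distance to one member of each pair.
The choice of the circumcenter controls the distance to the other member.
So every coordinate is used twice.

A second result concerns arbitrary norms.
Sufficiency of \eqref{eq:BL} was extended to all $p$-norms in \cite{CNSVW} and by Zeitlin and Coupette \cite{ZeitlinCoupette}; see also \cite{LVS} and \cite{Skala:2009}.
Zeitlin and Coupette further treat two voters in an arbitrary normed plane, and they leave the general case open.
Theorem~\ref{thm:allnorms} shows that \eqref{eq:BL} is sufficient for every norm.

That circumcenters need not be unique, even for points in general position, was observed by Icking, Klein, L\^e and Ma \cite{IKLM95}.
Criado, Joswig and Santos \cite[Sect.~3]{CJS} study this for polyhedral norms.
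We use their decomposition into cells on which all distances are affine, and our notion of a non-degenerate circumcenter is their local criterion for general position.
Counting rankings as regions of an arrangement of bisectors goes back to \cite{BennettHays:1960} and \cite{GoodTideman:1977}.
Skala \cite{Skala:2009} applied this to the Manhattan and maximum norms, and he found experimentally that the Manhattan count can exceed the Euclidean maximum.

The plan is the following.
Section~\ref{sec:balls} fixes the terminology and introduces the parameter of a unit ball which governs our lower bounds.
Section~\ref{sec:general} contains everything that holds for all norms, or for all polyhedral ones.
In Section~\ref{sec:manhattan} we specialize to the Manhattan norm and construct the configurations for the upper bound in \eqref{eq:main}.

\section{Rankings and unit balls}
\label{sec:balls}

A \emph{ranking} of $[m]=\{1,\dots,m\}$ is a total preorder, and it is \emph{strict} if it has no ties.
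We always assume $m\geq2$.
A vector $y\in\R^m$ \emph{defines} the ranking in which $j$ precedes $k$ if $y_j<y_k$.
This is not changed by adding a multiple of $\ones=(1,\dots,1)$, or by scaling with a positive factor.
Every ranking is defined by some $y\in\{0,\dots,m-1\}^m$.

Now fix a norm on $\R^d$ and points $a_1,\dots,a_m\in\R^d$, the \emph{sites}.
A point $x$ \emph{induces} the ranking defined by $(\norm{x-a_1},\dots,\norm{x-a_m})$.

\begin{definition}
  An \emph{$(n,m)$-profile} is a sequence of $n$ rankings of $[m]$; it is \emph{strict} if all of them are.
  The profile \emph{embeds} if there are sites $a_1,\dots,a_m$ and points $x_1,\dots,x_n$ such that $x_i$ induces the $i$th ranking.
  A sequence of sites is \emph{universal} if every strict ranking is induced by some point, and \emph{strongly universal} if every ranking is.
\end{definition}

So there are $m$ universal sites if and only if every strict $(n,m)$-profile embeds, for all $n$.

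A norm is \emph{polyhedral} if its unit ball is a polytope.
Then $\norm{x}=\max_{\lambda\in\Lambda}\lambda(x)$, where the finite set $\Lambda$ contains one linear form for each facet.
We let
\[
  \sigma(k) \ := \ \bigl|\{\lambda_1+\dots+\lambda_k \mid \lambda_1,\dots,\lambda_k\in\Lambda\}\bigr| \enspace .
\]
For a fixed norm this grows at most polynomially, since $\sigma(k)\leq(k+1)^{|\Lambda|}$.
We are interested in three families, each of dimension $d$.
\begin{itemize}
\item For the Manhattan norm, $\Lambda=\{\pm1\}^d$.
  Each coordinate of a sum takes $k+1$ values, whence $\sigma(k)=(k+1)^d$.
\item For the \emph{maximum norm} $\norm{x}_\infty=\max_i|x_i|$, we have $\Lambda=\{\pm e_1,\dots,\pm e_d\}$.
  Counting multisets gives $\sigma(k)\leq\binom{k+2d-1}{k}\leq4^{k+d}$.
\item For the \emph{tropical norm} $\max_ix_i-\min_ix_i$ on $\R^{d+1}/\R\ones$, the set $\Lambda$ consists of the forms $e_i-e_j$ with $i\neq j$; see \cite[Sect.~2]{CJS}.
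  Counting the positive and the negative terms separately gives $\sigma(k)\leq\binom{k+d}{k}^2\leq4^{k+d}$.
\end{itemize}
We write $\delta_1(m)$, $\delta_\infty(m)$ and $\delta_\trop(m)$ for the least dimension in which the respective norm has $m$ universal sites.

\section{Rankings in arbitrary norms}
\label{sec:general}

\subsection{Non-degenerate circumcenters}

A \emph{circumcenter} of some sites is a point with the same distance to all of them.
It is \emph{non-degenerate} if the distances to the sites are differentiable at that point, with affinely independent gradients.
For polyhedral norms this is the condition under which a cell of a bisector survives all small perturbations of the sites; see \cite[Sect.~3.1]{CJS}.
A general norm need not be differentiable on any open set, so we replace the inverse function theorem by the following standard fact.

\begin{lemma}\label{lem:open}
  Let $f:\R^d\to\R^k$ be continuous, and differentiable at $0$ with surjective derivative.
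  Then the image of $f$ contains a neighborhood of $f(0)$.
\end{lemma}

\begin{proof}
  After subtracting $f(0)$ and composing with a linear right inverse of the derivative, we may assume that $d=k$, that $f(0)=0$ and that the derivative is the identity.
  Choose $r>0$ such that $\norm{f(z)-z}_2\leq r/2$ on the Euclidean ball $B$ of radius $r$ around $0$.
  If $\norm{y}_2\leq r/2$, then $z\mapsto z-f(z)+y$ maps $B$ to itself.
  By Brouwer's theorem it has a fixed point $z$, and $f(z)=y$.
\end{proof}

\begin{lemma}\label{lem:gradients}
  For every norm on $\R^d$ there are unit vectors $u_1,\dots,u_d$ at which the norm is differentiable, with linearly independent gradients.
\end{lemma}

\begin{proof}
  A convex function on $\R^d$ is differentiable on a dense set \cite[Theorem~25.5]{Rockafellar}.
  If the norm has the gradient $\lambda_u$ at $u$, then $\lambda_u(u)=\norm u$, and $\lambda_u(z)\leq\norm z$ for all $z$.
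  Suppose that all these gradients vanish on some vector $z\neq0$.
  Then $\norm u=\lambda_u(u-z)\leq\norm{u-z}$, which is false for $u$ close to $z$.
  So the gradients span the dual space.
  They do not change if $u$ is scaled to length one.
\end{proof}

\begin{theorem}\label{thm:allnorms}
  Fix any norm on $\R^d$.
  If $d\geq\min(n,m-1)$, then every $(n,m)$-profile embeds.
\end{theorem}

\begin{proof}
  Take $u_1,\dots,u_d$ from Lemma~\ref{lem:gradients}, with gradients $\lambda_1,\dots,\lambda_d$.

  For the case $d\geq m-1$ it suffices to find $d+1$ strongly universal sites.
  Let $a_j=-u_j$ for $j\in[d]$, and let $a_{d+1}=u_1$.
  The map
  \[
    f(x) \ = \ \bigl(\norm{x-a_j}-\norm{x-a_{d+1}}\bigr)_{j\in[d]}
  \]
  vanishes at $0$, where its derivative has the linearly independent rows $\lambda_j+\lambda_1$.
  That is, the origin is a non-degenerate circumcenter.
  Given $y\in\R^{d+1}$, Lemma~\ref{lem:open} provides $\eta>0$ and $x$ with $f(x)_j=\eta(y_j-y_{d+1})$ for all $j$.
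  This point induces the ranking defined by $y$.

  If $d\geq n$, let the $i$th ranking be defined by $(y_{i1},\dots,y_{im})$, and set $x_i=-u_i$.
  The map $f(a)=(\norm{a-x_i})_{i\in[n]}$ has $f(0)=\ones$, and its derivative at $0$ has the rows $\lambda_1,\dots,\lambda_n$.
  For small $\eta>0$, Lemma~\ref{lem:open} yields sites $a_1,\dots,a_m$ with $\norm{a_j-x_i}=1+\eta y_{ij}$ for all $i$ and $j$.
\end{proof}

A second circumcenter makes room for one more site.
The next example is the prototype of the construction in Section~\ref{sec:manhattan}.

\begin{example}[Five universal sites in dimension three]\label{exm:five}
  Consider the Manhattan norm and the sites
  \[
    a_1=(-2,-2,1)\,,\quad a_2=(2,2,1)\,,\quad a_3=(0,0,3)\,,\quad a_4=(0,0,-3) \enspace .
  \]
  They have distance $5$ from $c=(-1,1,0)$.
  The four gradients at $c$ are $(1,1,-1)$, $(-1,-1,-1)$, $(-1,1,-1)$ and $(-1,1,1)$, so $c$ is non-degenerate.
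  By symmetry the same holds for $c'=(1,-1,0)$.

  Add the site $a_5=(\eta,-\eta,3)$, where $0<\eta<\tfrac12$.
  All five distances are affine on each of the cubes $\norm{x-c}_\infty\leq\tfrac12$ and $\norm{x-c'}_\infty\leq\tfrac12$.
  The difference $\norm{x-a_5}_1-\norm{x-a_3}_1$ equals $2\eta$ on the first cube and $-2\eta$ on the second.
  A strict ranking is defined by some $y\in\R^5$ with $y_5-y_3=\pm2$, and we choose the cube according to this sign.
  For small $\eta$, non-degeneracy gives a point $x$ in that cube for which $\norm{x-a_j}_1-\eta y_j$ takes the same value for $j=1,\dots,4$, and hence also for $j=5$.
  Thus all $120$ strict rankings occur.

  Four sites in the Manhattan plane are never universal \cite{CNSVW}, \cite{EST}.
  We conclude that $\delta_1(5)=3$.
\end{example}

\subsection{Counting profiles in polyhedral norms}

An arrangement of at most $M$ hyperplanes in $\R^D$ has at most $\sum_{i\leq D}\binom Mi$ regions; see \cite[\S6.1]{Matousek}.
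For every $t\geq1$ we have
\begin{equation}\label{eq:regions}
  \sum_{i\leq D}\binom Mi \ \leq \ \sum_{i\leq D}t^i\,\frac{(M/t)^i}{i!} \ \leq \ t^De^{M/t} \enspace .
\end{equation}

\begin{proposition}\label{prop:count}
  For a polyhedral norm on $\R^d$, the number of strict $(n,m)$-profiles which embed is at most
  \[
    \sigma(m)^n\,\sigma(n)^m\,m^{d(n+m)}\,e^{nm/2} \enspace .
  \]
\end{proposition}

\begin{proof}
  We view $z=(x_1,\dots,x_n,a_1,\dots,a_m)$ as a point of $\R^D$, where $D=d(n+m)$.
  Call $z$ \emph{regular} if for all $i$ and $j$ there is only one $\lambda_{ij}\in\Lambda$ with $\lambda_{ij}(x_i-a_j)=\norm{x_i-a_j}$.
  The matrix $\lambda=(\lambda_{ij})$ is then the \emph{type} of $z$.
  The regular points are dense, and the embeddings of a strict profile form an open set.
  So it suffices to consider regular points.

  First we count the types.
  To a type $\lambda$ we associate the linear form
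  \[
    \Phi_\lambda(z) \ = \ \sum_{i,j}\lambda_{ij}(x_i-a_j) \ = \ \sum_i\Bigl(\sum_j\lambda_{ij}\Bigr)(x_i)-\sum_j\Bigl(\sum_i\lambda_{ij}\Bigr)(a_j) \enspace .
  \]
  If $z$ has type $\lambda$, then $\Phi_\lambda(z)>\Phi_{\lambda'}(z)$ for every other type $\lambda'$.
  Hence distinct types have distinct forms.
  As $\Phi_\lambda$ depends only on the row and column sums of $\lambda$, there are at most $\sigma(m)^n\sigma(n)^m$ types.

  For the points of a fixed type, the profile is determined by the signs of the linear forms $\lambda_{ij}(x_i-a_j)-\lambda_{ik}(x_i-a_k)$ with $j<k$.
  There are at most $nm^2/2$ of these, and none of them vanishes at $z$ if the profile is strict.
  Now apply \eqref{eq:regions} with $t=m$.
\end{proof}

\begin{theorem}\label{thm:necessary}
  Fix a polyhedral norm on $\R^d$.
  \begin{enumerate}
  \item If there are $m$ universal sites, then $m!\leq\sigma(m)\,m^de^{m/2}$.
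  \item If $n>d$ and $m$ is large enough, then some strict $(n,m)$-profile does not embed.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If all $(m!)^n$ strict $(n,m)$-profiles embed, Proposition~\ref{prop:count} gives
  \begin{equation}\label{eq:count}
    n\ln m! \ \leq \ n\ln\sigma(m)+m\ln\sigma(n)+d(n+m)\ln m+\tfrac12nm \enspace .
  \end{equation}
  Recall that $\sigma$ grows at most polynomially.
  For the first claim divide by $n$ and let $n\to\infty$.
  For the second one divide by $m\ln m$.
  As $m\to\infty$, the left hand side then tends to $n$, and the right hand side tends to $d$.
\end{proof}

\begin{corollary}\label{cor:lower}
  We have $\delta_1(m)\geq m/2-m/\ln m$.
  Both $\delta_\infty(m)$ and $\delta_\trop(m)$ lie between $m-5m/\ln m$ and $m-1$.
\end{corollary}

\begin{proof}
  Let $d$ be one of the three numbers.
  Theorem~\ref{thm:allnorms} shows that $d\leq m-1$.
  Since $m!\geq(m/e)^m$, Theorem~\ref{thm:necessary} gives
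  \[
    (m-d)\ln m \ \leq \ \ln\sigma(m)+\tfrac32m \enspace .
  \]
  For the Manhattan norm, $\ln\sigma(m)=d\ln(m+1)\leq d\ln m+1$, and so $(m-2d)\ln m\leq2m$.
  For the other two norms, $\ln\sigma(m)\leq m\ln16<3m$.
\end{proof}

\begin{remark}\label{rem:uniform}
  For the Manhattan norm and $n=m=k$, inequality \eqref{eq:count} implies $k(\ln k-\tfrac32)\leq4d\ln(k+1)$.
  So the least dimension in which all strict $(n,m)$-profiles embed lies between $(\tfrac14-o(1))k$ and $k$, where $k=\min(n,m)$.
\end{remark}

Any lower bound has to depend on the unit ball, as the following example shows.
It uses the familiar fact that in $\R^3$ all sums of points from two sets can be in convex position.

\begin{example}[Every profile embeds in some polyhedral norm on $\R^3$]
  Let the $i$th ranking be defined by $(y_{i1},\dots,y_{im})$.
  Choose distinct numbers $t_1,\dots,t_n,s_1,\dots,s_m$ in $(0,\tfrac12)$, and set $x_i=(t_i,0,1-t_i^2)$ and $a_j=(0,-s_j,s_j^2)$.
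  The points $\pm(x_i-a_j)$ and $\pm e_1,\pm e_2,\pm e_3$ are distinct extreme points of the convex body given by $|z_3|\leq1-z_1^2-z_2^2$.
  So each of them is a vertex of their convex hull.
  For small $\eta>0$ this persists if $\pm(x_i-a_j)$ is divided by $1+\eta y_{ij}$.
  The resulting polytope is the unit ball of a norm with $\norm{x_i-a_j}=1+\eta y_{ij}$.
\end{example}

\section{Universal sites in the Manhattan norm}
\label{sec:manhattan}

It remains to show that the Manhattan bound in Corollary~\ref{cor:lower} is asymptotically attained.

\begin{theorem}\label{thm:manhattan}
  There are $m$ strongly universal sites in $(\R^d,\norm{\cdot}_1)$ with
  \[
    d \ = \ \frac m2+O\Bigl(\frac{m\ln\ln m}{\ln m}\Bigr) \enspace .
  \]
  In particular, $\delta_1(m)=(\tfrac12+o(1))m$.
\end{theorem}

The proof has a geometric and a combinatorial part, which we treat separately.

\subsection{Circumcenters indexed by permutations}

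For a permutation $\pi$ of $[L]$, let $x^\pi\in\R^L$ be the point whose coordinate $\pi(t)$ equals $t-\tfrac12$, for each $t\in[L]$.
For an integer $0\leq k\leq L$, the distance from $x^\pi$ to the point $k\ones$ is
\[
  \phi_L(k) \ := \ \sum_{t=1}^L\bigl|t-\tfrac12-k\bigr| \enspace ,
\]
and this does not depend on $\pi$.
A perturbation of $k\ones$, however, detects which $k$ coordinates come first.
To express this, we regard a vector $u\in\R^L$ as a function on $[L]$ and define its \emph{prefix sums} and its \emph{total} as
\[
  S^\pi_k(u) \ := \ \sum_{t=1}^k u(\pi(t)) \qquad\text{and}\qquad T(u) \ := \ \sum_{i=1}^Lu(i) \enspace .
\]
We use the same notation for vector-valued functions on $[L]$.

\begin{lemma}\label{lem:prefix}
  If $u,\xi\in\R^L$ satisfy $\norm u_\infty,\norm\xi_\infty\leq\tfrac14$, then
  \[
    \norm{(x^\pi+\xi)-(k\ones+u)}_1 \ = \ \phi_L(k)+2S^\pi_k(u-\xi)-T(u-\xi) \enspace .
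  \]
\end{lemma}

\begin{proof}
  The coordinate $\pi(t)$ of the difference is $t-\tfrac12-k-(u-\xi)(\pi(t))$.
  This is non-positive for $t\leq k$ and non-negative for $t>k$.
  So its absolute value exceeds $|t-\tfrac12-k|$ by $(u-\xi)(\pi(t))$ in the first case, and by $-(u-\xi)(\pi(t))$ in the second.
\end{proof}

\subsection{Prescribing prefix sums}

We need weights whose prefix sums can be prescribed by the choice of the permutation alone.
Each further position in the permutation should select one of almost $L$ values, and almost all positions should be used.

\begin{proposition}\label{prop:code}
  There is a constant $N_0$ with the following property.
  Let $N\geq N_0$, $G\geq2$ and $q\geq1$ be integers such that
  \begin{equation}\label{eq:hypothesis}
    \bigl(G\lceil\ell^2\rceil\bigr)^q \ \leq \ N/\ell^5 \,,\qquad\text{where } \ell=\ln N \enspace .
  \end{equation}
  Then there are an integer $L$ with $N<L\leq N+6N/\ell$ and functions $w_1,\dots,w_N:[L]\to\Z^q$ such that, for every choice of $g_1,\dots,g_N\in\{0,\dots,G-1\}^q$, some permutation $\pi$ of $[L]$ satisfies
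  \[
    S^\pi_{k+1}(w_k) \ = \ g_k \qquad\text{for all } k\in[N] \enspace .
  \]
\end{proposition}

One would like to put an element of weight $g_k-g_{k-1}$ in position $k+1$.
This fails, because the same difference may be requested too often.
We therefore spread the differences out by random shifts, and we let the element in the first position undo these shifts.

\begin{proof}
  Set $R=G\lceil\ell^2\rceil$ and $\mu=N/R^q$.
  By \eqref{eq:hypothesis} we have $\mu\geq\ell^5$ and $q\leq\ell$.
  The box $Z=\{-G+1,\dots,R+G-2\}^q$ satisfies
  \[
    R^q \ \leq \ |Z| \ \leq \ R^q(1+2/\ell^2)^q \ \leq \ R^qe^{2/\ell} \ \leq \ N \enspace .
  \]
  Here and below, $N_0$ is taken large enough for the inequalities to hold.
  Further, let $c=\lceil(1+1/\ell)\mu\rceil$ and $K=\lceil5N/\ell^2\rceil$.

  The ground set $[L]$ consists of $K$ \emph{selectors} together with $c$ \emph{copies} of each vector in $Z$.
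  Since $\mu\leq c\leq(1+2/\ell)\mu$, we get
  \[
    N \ < \ L \ = \ K+c|Z| \ \leq \ K+N(1+2/\ell)e^{2/\ell} \ \leq \ N+6N/\ell \enspace .
  \]
  For each selector $s$ and each $k\in[N]$ choose $r^s_k\in\{0,\dots,R-1\}^q$ independently and uniformly at random.
  Define $w_k(i)=z$ if $i$ is a copy of $z$, and $w_k(s)=-(r^s_1+\dots+r^s_k)$ if $s$ is a selector.

  Fix a target $g=(g_1,\dots,g_N)$, and put $g_0=0$.
  For a selector $s$ consider the vectors
  \[
    z_k \ = \ r^s_k+g_k-g_{k-1} \ \in \ Z \qquad\text{for } k\in[N] \enspace .
  \]
  We say that $s$ \emph{serves} $g$ if no vector occurs more than $c$ times among $z_1,\dots,z_N$.
  In that case there is a permutation $\pi$ which starts with $s$ and continues with distinct copies of $z_1,\dots,z_N$, in this order.
  Its prefix sums telescope:
  \[
    S^\pi_{k+1}(w_k) \ = \ -(r^s_1+\dots+r^s_k)+(z_1+\dots+z_k) \ = \ g_k \enspace .
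  \]
  So it suffices to show that, with positive probability, every target is served.

  We use the Chernoff bound in the following form: if $X$ is a sum of independent $\{0,1\}$-valued random variables with expectation at most $\mu$, and $0<\epsilon\leq1$, then $X>(1+\epsilon)\mu$ has probability at most $\exp(-\epsilon^2\mu/3)$; see \cite[Chapter~4]{MitzenmacherUpfal}.
  For fixed $g$ and $s$ the vectors $z_1,\dots,z_N$ are independent, and each of them takes a given value with probability at most $R^{-q}$.
  Taking $\epsilon=1/\ell$, the probability that $s$ does not serve $g$ is at most
  \[
    |Z|\exp\Bigl(-\frac{\mu}{3\ell^2}\Bigr) \ \leq \ \exp\Bigl(\ell-\frac{\ell^3}{3}\Bigr) \ \leq \ \exp\Bigl(-\frac{\ell^3}{4}\Bigr) \enspace .
  \]
  These events are independent for the $K$ selectors.
  Hence $g$ remains unserved with probability at most $\exp(-K\ell^3/4)\leq\exp(-5N\ell/4)$.
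  There are only $G^{qN}\leq\exp(N\ell)$ targets, and the claim follows from the union bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:manhattan}}

We may assume that $m$ is large.
Let $N=\lceil m/2\rceil$ and $\ell=\ln N$.
We construct $2N$ strongly universal sites, in pairs $a_p,b_p$ for $p\in[N]$; if $m$ is odd, one of them is discarded at the end.
The difference between the ranks of $b_p$ and $a_p$ can take almost $4N$ values, slightly more than \eqref{eq:hypothesis} permits.
So we write it with two digits.
The leading digit takes one coordinate per pair, while the last digit is so small that many pairs can share a coordinate.

\begin{lemma}\label{lem:digits}
  There are integers $L>N$ and $L'$ with $L+L'=N+O(N\ln\ell/\ell)$, and for each $p\in[N]$ there are vectors $v_p\in\R^L$, $v'_p\in\R^{L'}$ and an index $k_p\in[L']$, such that the following holds.
  For all $\gamma_1,\dots,\gamma_N\in\{0,\dots,4N-1\}$ there are permutations $\pi$ of $[L]$ and $\pi'$ of $[L']$ with
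  \[
    S^\pi_{p+1}(v_p)+S^{\pi'}_{k_p}(v'_p) \ = \ \gamma_p \qquad\text{for all } p\in[N] \enspace .
  \]
\end{lemma}

\begin{proof}
  Let $G=\lfloor N/\ell^8\rfloor$ and $H=\lceil4N/G\rceil$, so that $2\leq H\leq5\ell^8$.
  Each $\gamma_p$ can be written as $Hg_p+h_p$ with $0\leq g_p<G$ and $0\leq h_p<H$.

  The triple $(N,G,1)$ satisfies \eqref{eq:hypothesis}.
  Take $L$ and $w_1,\dots,w_N$ from Proposition~\ref{prop:code}, and set $v_p=Hw_p$.
  Then some $\pi$ achieves $S^\pi_{p+1}(v_p)=Hg_p$ for all $p$.

  Next let $q=\lfloor\ell/(12\ln\ell)\rfloor$, $N'=\lceil N/q\rceil$ and $\ell'=\ln N'$.
  Since $N'\geq N/\ell$ and $\ell'\leq\ell$, we have
  \[
    \bigl(H\lceil\ell'^{\,2}\rceil\bigr)^q \ \leq \ \ell^{11q} \ \leq \ N^{11/12} \ \leq \ N/\ell^6 \ \leq \ N'/\ell'^{\,5} \enspace .
  \]
  Thus Proposition~\ref{prop:code} also applies to $(N',H,q)$.
  It gives $N'<L'\leq2N'$ and functions $w'_1,\dots,w'_{N'}:[L']\to\Z^q$.
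  For $p=(k-1)q+i$ with $k\in[N']$ and $i\in[q]$, let $v'_p$ be the $i$th component of $w'_k$, and let $k_p=k+1$.
  Group $h_1,\dots,h_N$ into $N'$ vectors of length $q$, padding the last one with zeros.
  For this target we obtain $\pi'$ with $S^{\pi'}_{k_p}(v'_p)=h_p$ for all $p$.

  Finally, $N<L+L'\leq N+6N/\ell+2\lceil N/q\rceil$.
\end{proof}

We work in $\R^L\times\R^{L'}\times\R$, whose dimension $d=L+L'+1$ is as claimed.
The sites are
\begin{align*}
  a_p \ &= \ \bigl((p+1)\ones,\ k_p\ones,\ C-\phi_L(p+1)-\phi_{L'}(k_p)\bigr) \enspace , \\
  b_p \ &= \ a_p+\tfrac\eta2\bigl(v_p,\ v'_p,\ T(v_p)+T(v'_p)-4N\bigr) \enspace .
\end{align*}
Here $C$ is so large that the last coordinate of each $a_p$ is at least $1$.
The number $\eta>0$ is so small that $\eta N\leq\tfrac14$ and $\norm{b_p-a_p}_\infty\leq\tfrac14$ for all $p$.
Each of the points $(x^\pi,x^{\pi'},0)$ is a circumcenter of $a_1,\dots,a_N$, at distance $C$.

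Consider a point $x=(x^\pi+\xi,\,x^{\pi'},\,0)$ with $\norm\xi_\infty\leq\tfrac14$.
The last coordinates of all sites are positive, and Lemma~\ref{lem:prefix} applies to the first two factors.
This yields
\begin{align}
  \norm{x-a_p}_1 \ &= \ C+T(\xi)-2S^\pi_{p+1}(\xi) \enspace , \label{eq:first} \\
  \norm{x-b_p}_1-\norm{x-a_p}_1 \ &= \ \eta\bigl(S^\pi_{p+1}(v_p)+S^{\pi'}_{k_p}(v'_p)-2N\bigr) \enspace . \label{eq:second}
\end{align}
The right hand side of \eqref{eq:second} does not involve $\xi$.
So we may choose the permutations first and the displacement afterwards.

Let a ranking of the $2N$ sites be given, possibly with ties.
It is defined by numbers $\alpha_p,\beta_p\in\{0,\dots,2N-1\}$ attached to $a_p$ and $b_p$, respectively.
Choose $\pi$ and $\pi'$ from Lemma~\ref{lem:digits} for $\gamma_p=\beta_p-\alpha_p+2N$.
Then the difference \eqref{eq:second} equals $\eta(\beta_p-\alpha_p)$.
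Now set
\[
  \xi(\pi(p+1)) \ = \ \tfrac\eta2(\alpha_{p-1}-\alpha_p) \qquad\text{for } p=2,\dots,N \enspace ,
\]
and let all other entries of $\xi$ be zero.
We have $\norm\xi_\infty\leq\eta N\leq\tfrac14$, and $2S^\pi_{p+1}(\xi)=\eta(\alpha_1-\alpha_p)$ for all $p\in[N]$.
With $C'=C+T(\xi)-\eta\alpha_1$, equations \eqref{eq:first} and \eqref{eq:second} become
\[
  \norm{x-a_p}_1 \ = \ C'+\eta\alpha_p \qquad\text{and}\qquad \norm{x-b_p}_1 \ = \ C'+\eta\beta_p \enspace .
\]
Hence $x$ induces the given ranking, and the sites are strongly universal.
Together with Corollary~\ref{cor:lower} this proves the theorem. \qed

\begin{question}
  Our results give the Manhattan threshold exactly if $m$ is large compared with $n$, and asymptotically if the number of voters is unrestricted.
  In between, Remark~\ref{rem:uniform} determines it only up to a constant factor.
  For $n=m$ it lies between $(\tfrac14-o(1))m$ and $(\tfrac12+o(1))m$.
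  What is the right constant?
\end{question}

\begin{question}
  For an odd integer $p\geq3$, the $p$th power of the $p$-norm is a polynomial on each orthant, just as the Manhattan norm is linear there.
  Does the $p$-norm admit $m$ universal sites in dimension $(\tfrac12+o(1))m$?
\end{question}

\end{document}
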